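\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\def\phi{\varphi}
\def\Z{{\mathbb Z}}
\def\TT{{\mathcal T}}
\def\Sim{{\mathcal S}}
\def\Vbar{{\overline V}}
\def\Wbar{{\overline W}}
\def\Abar{{\overline A}}
\def\Bbar{{\overline B}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of the Borel completeness of $\Th(R^{(\omega)})$\\ for rings with a descending pp-chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Laskowski and Ulrich: if a countable ring $R$, as a left module over itself, has an infinite strictly descending chain of pp-definable subgroups, then the complete theory of the free module $R^{(\omega)}$ is Borel complete. Our models are explicit modules of partial sums inside a reduced power of $R^{(\omega)}$, and the coded structure is recovered by changing two entries of one generic sequence. The argument needs no forking, no f.g.\ hulls and no iterated omitting of types.
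\end{abstract}

\section{Introduction}

How hard is it to classify the countable modules over a given countable ring $R$? Friedman and Stanley \cite{FS} provided a way to make such questions precise. For a theory $T$ in a countable language, let $\Mod(T)$ be the standard Borel space of its models with universe $\omega$. A \emph{Borel reduction} of $T$ to $T'$ is a Borel map $\Mod(T)\to\Mod(T')$ that preserves both isomorphism and non-isomorphism, and $T'$ is \emph{Borel complete} if every $T$ reduces to it.

Our rings have a unit and need not be commutative, and our modules are left modules. We write $T_R$ for the theory of all $R$-modules, and $N^{(\omega)}$ and $N^\omega$ for the direct sum and the product of $\omega$ copies of $N$.

Laskowski and Ulrich \cite{LU2} showed that for countable commutative $R$, the theory $T_R$ is Borel complete unless $R$ is an Artinian principal ideal ring. They later proved the following result, which has no commutativity hypothesis and concerns a complete theory. Our purpose is to give it a simpler proof.

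\begin{Theorem}[Theorem 1.2 of \cite{LU3}]\label{main}
Suppose $R$ is a countable ring and ${}_RR$ has an infinite strictly descending chain of pp-definable subgroups. Then $\Th(R^{(\omega)})$ is Borel complete, and hence so are $\Th(R^\omega)$ and $T_R$.
\end{Theorem}

As observed in \cite{LU3}, the hypothesis holds for every countable ring that is not left perfect, because such a ring has a strictly descending chain of principal right ideals \cite{Bass}. The case $R=\Z$ implies that torsion-free abelian groups are Borel complete. That result is due to Paolini and Shelah \cite{PS} and, by a different method, to Laskowski and Ulrich \cite{LU1}. The Paolini--Shelah argument was recently simplified by Crittenden and Harrison-Trainor \cite{CH}.

\subsection{Overview of the proof}

A \emph{tagging} of a countable module $A$ is a sequence $\Abar=(A_i:i\in\omega)$ of submodules, regarded as a point of $\mathcal P(A)^\omega$. It is \emph{split} if each $A_i$ is a direct summand of $A$. We write $\Abar\cong\Bbar$ if some automorphism of $A$ carries $A_i$ onto $B_i$ for all $i$. As in \cite{LU3}, the starting point is that taggings can code graphs.

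\begin{Theorem}[Section 2 of \cite{LU2}]\label{tagged}
Let $Q$ be a simple module over a countable ring. There is a Borel map $\Gamma\mapsto\Abar^\Gamma$ from graphs on $\omega$ to taggings of $Q^{(\omega)}$ such that $\Gamma\cong\Gamma'$ if and only if $\Abar^\Gamma\cong\Abar^{\Gamma'}$.
\end{Theorem}

The real task is to code a split tagging $\Vbar$ of $V=R^{(\omega)}$ into a single module $M\equiv V$. The pp-chain gives a notion of convergence in every module. One fixes Cauchy sequences $(\gamma_k)$ of scalars, infinitely many for each tag, and adjoins limits of the sequences $(\gamma_kv)$ for $v$ in that tag. This plan is taken from \cite{LU3}, as are the use of Baire category to choose the scalars and the submodule $L^M$ that measures the information lost. Its roots are in Corner's use of independent $p$-adic integers \cite{Corner}; see also \cite{GS,SU}.

The difficulty is that $M$ must also contain witnesses for pp formulas, and these might supply unwanted limits. In \cite{LU3} the witnesses come from f.g.\ hulls. They are controlled by forking calculus and by an elementary chain, at each step of which three genericity statements are applied.

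What is new here is the treatment of witnesses. We represent a limit by the sequence of partial sums of a series $\sum g_nv$, and we choose witnesses \emph{term by term}. A witness is then another series, whose $n$th term depends only on $g_n$. The resulting module is visibly invariant under isomorphisms of taggings. Moreover, changing one $g_n$ changes all late partial sums by a constant, so unwanted limits can be excluded by two subtractions.

Sections~\ref{prelim} and \ref{chain} contain the little background that is needed. Section~\ref{transfer} is the heart of the paper, and Section~\ref{reduction} deduces Theorem~\ref{main}. The Borel completeness of tagged modules is quoted without proof in \cite{LU3}. We prove Theorem~\ref{tagged} in Section~\ref{last}, so that the whole argument rests only on the classical facts recalled in Section~\ref{prelim}.

\section{Preliminaries}\label{prelim}

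A \emph{pp formula} $\phi(x)$ has the form $\exists\bar y\,\theta(x,\bar y)$, where $\theta$ is a finite system of homogeneous $R$-linear equations. It defines a subgroup $\phi(N)$ of each module $N$. Homomorphisms $N\to N'$ map $\phi(N)$ into $\phi(N')$, and in direct sums and products $\phi$ is evaluated coordinatewise.

\begin{Fact}[Baur--Monk; see Chapter 2 of \cite{Prest}]\label{BM}
Two modules $M,N$ are elementarily equivalent if and only if, for all pp formulas $\phi,\psi$ in one free variable, the indices $[\phi(M):\phi(M)\cap\psi(M)]$ and $[\phi(N):\phi(N)\cap\psi(N)]$ are equal or both infinite.
\end{Fact}

In both $R^{(\omega)}$ and $R^\omega$, this index is $1$ if $\phi(R)\subseteq\psi(R)$ and is infinite otherwise. In particular, $R^{(\omega)}\equiv R^\omega$.

\begin{Fact}[\cite{FS}]\label{graphs}
The theory of graphs is Borel complete.
\end{Fact}

We also use that a nonempty Polish space is not meager, and that each of its Borel subsets differs from an open set by a meager set \cite[Section 8]{Kechris}. These facts enter only through the following standard observation.

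\begin{Lemma}\label{generic}
Let $\Omega=\prod_{n\in\omega}G_n$ be a product of countable discrete abelian groups, and let $\mathcal Z$ be a countable family of Borel subsets of $\Omega$. There is $g\in\Omega$ with the following property. Whenever $g\in Z\in\mathcal Z$, there is $n$ such that $Z$ contains every $h\in\Omega$ that differs from $g$ in finitely many coordinates, all $\ge n$.
\end{Lemma}

\begin{proof}
For $Z\in\mathcal Z$ choose an open set $O_Z$ with $Z\triangle O_Z$ meager. Choose $g$ outside all translates of these meager sets by the countably many finitely supported elements of $\Omega$. For every finite modification $h$ of $g$, we then have $h\in Z$ if and only if $h\in O_Z$. If $g\in Z$, then $g\in O_Z$, so for some $n$ the set $O_Z$ contains every $h$ that agrees with $g$ below $n$.
\end{proof}

\section{Descending pp-chains and convergence}\label{chain}

Until the end of Section~\ref{reduction}, fix a countable ring $R$ and pp formulas $\phi_n(x)$ such that the groups $G_n=\phi_n(R)$ strictly decrease.\footnote{One variable is enough. A descending chain of pp-definable subgroups of $R^{k+1}$ stabilizes if both its projections to the first coordinate and its intersections with $0\times R^k$ do.} Taking conjunctions, we may assume that $\phi_{n+1}(N)\subseteq\phi_n(N)$ in every module $N$. Since $r\mapsto rb$ is a homomorphism $R\to N$,
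\begin{equation}\label{small}
G_nb\subseteq\phi_n(N)\qquad\text{for all }b\in N.
\end{equation}
In particular, each $G_n$ is a right ideal.

\begin{Definition}
Let $N$ be a module. A sequence $(b_k)$ \emph{converges to $c$ in $N$}, written $b_k\to c$, if for each $m$ we have $b_k-c\in\phi_m(N)$ for all large $k$. Put $\phi_\infty(N)=\bigcap_m\phi_m(N)$ and, following Section 4.1 of \cite{LU3},
$$L^N=\{b\in N: G_nb\subseteq\phi_\infty(N)\text{ for some }n\}.$$
\end{Definition}

Convergent sequences can be added and subtracted. Limits need not be unique: a sequence with eventual value $b$ converges to $0$ exactly when $b\in\phi_\infty(N)$. As the $G_n$ are decreasing right ideals, $L^N$ is a submodule. Every homomorphism $N\to N'$ maps $\phi_\infty(N)$ into $\phi_\infty(N')$, and hence $L^N$ into $L^{N'}$.

\begin{Lemma}\label{simple}
There is a simple module $Q$ such that every homomorphism from a free module $V$ to $Q^{(\omega)}$ vanishes on $L^V$.
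\end{Lemma}

\begin{proof}
Right multiplications are endomorphisms of ${}_RR$, so $L^R$ is a two-sided ideal. Since $G_n\not\subseteq G_{n+1}$ for all $n$, we have $1\notin L^R$. Let $\mathfrak m\supseteq L^R$ be a maximal left ideal and put $Q=R/\mathfrak m$. Then $L^RQ=0$. The coordinate maps $V\to R$ show that $L^V\subseteq L^RV$, and the lemma follows.
\end{proof}

\section{From split taggings to modules}\label{transfer}

Let $V=R^{(\omega)}$. This section is devoted to the following theorem.

\begin{Theorem}\label{coding}
There are a countable module $M^*\supseteq V$ and a Borel map $\Vbar\mapsto M(\Vbar)$, from taggings of $V$ to submodules of $M^*$ containing $V$, with the following properties for all split taggings $\Vbar,\Wbar$.
\begin{enumerate}
\item If $\Vbar\cong\Wbar$, then $M(\Vbar)\cong M(\Wbar)$.
\item $M(\Vbar)\equiv V$ and $L^{M(\Vbar)}\cap V=L^V$.
\item Every isomorphism $M(\Vbar)\to M(\Wbar)$ maps $V_i+L^{M(\Vbar)}$ onto $W_i+L^{M(\Wbar)}$, for each $i$.
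\end{enumerate}
\end{Theorem}

\subsection{The module $M(\Vbar)$}

For each pp formula $\phi(x)=\exists y_1\dots y_l\,\theta(x,\bar y)$, fix \emph{witness functions} $f_1,\dots,f_l:R\to R$ such that $R\models\theta(a,\bar f(a))$ for all $a\in\phi(R)$. As $\theta$ is homogeneous, we may require $\bar f(0)=\bar 0$. Applied coordinatewise, these functions act on $V$, and $V\models\theta(a,\bar f(a))$ for all $a\in\phi(V)$.

Let $\TT_0$ be the smallest set of functions $R\to R$ that contains the identity and is closed under sums, under multiplication by scalars on either side, and under $t\mapsto f\circ t$ for witness functions $f$. Let $\TT$ consist of the functions $R\to V$ whose coordinate functions lie in $\TT_0$ and are almost all identically zero. Then:
\begin{itemize}
\item $\TT$ is a countable module under the pointwise operations;
\item $t(0)=0$ for all $t\in\TT$, and $\TT$ contains $r\mapsto rv$ for each $v\in V$;
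\item if $t\in\TT$ and $f$ is a witness function or an endomorphism of $V$, then $f\circ t\in\TT$.
\end{itemize}
For the last point, recall that endomorphisms of $V$ act on coordinates by sums and right multiplications.

Partition $\omega$ into infinite sets, called \emph{blocks}, and give each block a \emph{label} $i\in\omega$, in such a way that every label is given to infinitely many blocks. Let $\lambda(n)$ be the label of the block containing $n$.

\begin{Definition}
A \emph{series} is a sequence $b=(v;t_0,t_1,\dots)$ with $v\in V$ and $t_n\in\TT$, such that $t_n$ depends only on the block of $n$, and $t_n=0$ outside finitely many blocks. It is a \emph{$\Vbar$-series} if each $t_n$ takes its values in $V_{\lambda(n)}$. For $h\in\Omega=\prod_nG_n$, $k\in\omega$ and a block $I$, put
$$b_k(h)=v+\sum_{n<k}t_n(h_n)\in V,\qquad \gamma^I_k(h)=\sum_{n\in I,\ n<k}h_n\in R.$$
\end{Definition}

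The series form a countable module, and the $\Vbar$-series form a submodule. For series $b,c$ and a block $I$, let
$$Z(b,c,I)=\{h\in\Omega:\ \gamma^I_k(h)\,b_k(h)-c_k(h)\to0\text{ in }V\}.$$
This set is Borel, since the $k$th term of the sequence depends only on $h_0,\dots,h_{k-1}$. Apply Lemma~\ref{generic} to these countably many sets and fix the resulting $g\in\Omega$. Note that $g$ does not depend on any tagging. We abbreviate $b_k(g)$ and $\gamma_k^I(g)$ to $b_k$ and $\gamma^I_k$. Clearly
\begin{equation}\label{cauchy}
\gamma^I_k-\gamma^I_l\in G_m\qquad\text{whenever }k,l\ge m.
\end{equation}

\begin{Definition}
For a series $b$, let $[b]$ be the class of $(b_k:k\in\omega)$ in the reduced power $V^\omega/V^{(\omega)}$. Put
$$M^*=\{[b]:b\text{ a series}\},\qquad M(\Vbar)=\{[b]:b\text{ a $\Vbar$-series}\}.$$
We identify $v\in V$ with $[(v;0,0,\dots)]$.
\end{Definition}

The map $\Vbar\mapsto M(\Vbar)$ is Borel, as its definition quantifies only over countable sets. An automorphism $\beta$ of $V$ acts termwise on $V^\omega/V^{(\omega)}$, and it sends $[(v;t_0,t_1,\dots)]$ to $[(\beta v;\beta\circ t_0,\beta\circ t_1,\dots)]$. So if $\beta$ carries $\Vbar$ to $\Wbar$, then it carries $M(\Vbar)$ onto $M(\Wbar)$. This proves Theorem~\ref{coding}(1).

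\subsection{The theory of $M(\Vbar)$}

For the rest of this section, fix a split tagging $\Vbar$ and projections $p_i$ of $V$ onto $V_i$, and write $M=M(\Vbar)$.

\begin{Lemma}\label{los}
Let $\phi(x)$ be a pp formula and $b$ a $\Vbar$-series. Then $[b]\in\phi(M)$ if and only if $b_k\in\phi(V)$ for all large $k$.
\end{Lemma}

\begin{proof}
Write $\phi(x)=\exists\bar y\,\theta(x,\bar y)$. For a tuple $\bar c$ of series, $\theta([b],[\bar c])$ holds exactly when $\theta(b_k,\bar c_k)$ holds for all large $k$. This gives the forward direction.

Conversely, suppose $b=(v;t_0,t_1,\dots)$ and $b_k\in\phi(V)$ for $k\ge k_0$. Let $\bar f$ be the witness functions for $\phi$, and put $\bar u_n=p_{\lambda(n)}\circ\bar f\circ t_n$. For $n\ge k_0$, the element $t_n(g_n)=b_{n+1}-b_n$ lies in $\phi(V)$ and is fixed by $p_{\lambda(n)}$. Hence
$$V\models\theta(t_n(g_n),\bar u_n(g_n))\qquad\text{for all }n\ge k_0.$$
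The tuple $\bar u_n$ depends only on the block of $n$, and vanishes when $t_n$ does. So $\bar c=(\bar w;\bar u_0,\bar u_1,\dots)$ is a tuple of $\Vbar$-series for any $\bar w$ from $V$. Since $b_{k_0}\in\phi(V)$, we can choose $\bar w$ so that $\theta(b_{k_0},\bar c_{k_0})$ holds. Adding the displayed solutions gives $\theta(b_k,\bar c_k)$ for all $k\ge k_0$. Thus $[b]\in\phi(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coding}(2)]
By Lemma~\ref{los}, $\phi(M)\cap V=\phi(V)$ for every pp formula $\phi(x)$, and so $L^M\cap V=L^V$. If $\phi(V)\subseteq\psi(V)$, then $\phi(M)\subseteq\psi(M)$ by the same lemma. Otherwise $\phi(V)/(\phi(V)\cap\psi(V))$ is infinite, and it embeds in $\phi(M)/(\phi(M)\cap\psi(M))$. Hence $M\equiv V$ by Fact~\ref{BM}.
\end{proof}

\subsection{Recovering the tags}

Isomorphisms preserve convergence, and the scalars $\gamma^I_k$ are the same for all taggings. So Theorem~\ref{coding}(3) is immediate from the next proposition, which plays the role of Theorem 5.1 of \cite{LU3}.

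\begin{Proposition}\label{recover}
Let $x\in M$ and $i\in\omega$. Then $x\in V_i+L^M$ if and only if the sequence $(\gamma^I_kx:k\in\omega)$ converges in $M$ for every block $I$ with label $i$.
\end{Proposition}

\begin{proof}
For the forward direction, let $I$ have label $i$. We may treat $L^M$ and $V_i$ separately. If $G_nx\subseteq\phi_\infty(M)$, then $\gamma^I_kx\to\gamma^I_nx$ by \eqref{cauchy}. If $x\in V_i$, let $c=(0;u_0,u_1,\dots)$, where $u_n(r)=rx$ for $n\in I$ and $u_n=0$ otherwise. This is a $\Vbar$-series with $c_l=\gamma_l^Ix$. By \eqref{small} and \eqref{cauchy}, $\gamma^I_kx-c_l\in\phi_m(V)$ for $k,l\ge m$. Lemma~\ref{los} gives $\gamma^I_kx-[c]\in\phi_m(M)$ for $k\ge m$, so $\gamma^I_kx\to[c]$.

For the converse, write $x=[b]$ for a $\Vbar$-series $b=(v;t_0,t_1,\dots)$. Choose a block $I$ with label $i$ such that $t_n=0$ for $n\in I$, and drop the superscript $I$. By assumption, $\gamma_k[b]\to[c]$ for some $\Vbar$-series $c=(w;u_0,u_1,\dots)$. Let $Z=Z(b,c,I)$.

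\medskip\noindent{\bf Claim 1.} $g\in Z$.

\smallskip
Given $m$, choose $l\ge m$ with $\gamma_l[b]-[c]\in\phi_m(M)$. For all large $k$ we have $\gamma_lb_k-c_k\in\phi_m(V)$ by Lemma~\ref{los}, and $(\gamma_k-\gamma_l)b_k\in\phi_m(V)$ by \eqref{small} and \eqref{cauchy}. Adding these proves the claim.

\medskip
By the choice of $g$, and since $I$ is infinite, there is $n\in I$ such that $Z$ contains every finite modification of $g$ at coordinates $\ge n$. Put $a=b_{n+1}\in V$. We will show that
$$G_n(x-p_i(a))\subseteq\phi_\infty(M),$$
which gives $x\in V_i+L^M$. So fix $r\in G_n$, and put $d=u_n(g_n+r)-u_n(g_n)$. As $\lambda(n)=i$, we have $d\in V_i$.

\medskip\noindent{\bf Claim 2.} If $h\in\Omega$ differs from $g$ in finitely many coordinates, all $>n$, then $r\,b_k(h)\to d$ in $V$.

\smallskip
Obtain $h'$ from $h$ by adding $r$ to the $n$th coordinate. Both $h$ and $h'$ lie in $Z$. Since $n\in I$, $t_n=0$ and $h_n=g_n$, for $k>n$ we have
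$$\gamma_k(h')=\gamma_k(h)+r,\qquad b_k(h')=b_k(h),\qquad c_k(h')=c_k(h)+d.$$
Therefore
$$r\,b_k(h)-d=\bigl(\gamma_k(h')b_k(h')-c_k(h')\bigr)-\bigl(\gamma_k(h)b_k(h)-c_k(h)\bigr)\to0,$$
as claimed.

\medskip
Now let $l>n$, and obtain $h$ from $g$ by replacing $g_l$ with $0$. As $t_l(0)=0$, we have $b_k(g)-b_k(h)=t_l(g_l)$ for all $k>l$. Applying Claim 2 to $g$ and to $h$ and subtracting, we get $r\,t_l(g_l)\in\phi_\infty(V)$.

This holds for all $l>n$, so $rb_k-ra\in\phi_\infty(V)$ for all $k>n$. Since $rb_k\to d$, it follows that $ra-d\in\phi_\infty(V)$. Applying $p_i$, which fixes $d$, gives $rp_i(a)-d\in\phi_\infty(V)$. Together, these three statements yield
$$r(b_k-p_i(a))\in\phi_\infty(V)\qquad\text{for all }k>n.$$
By Lemma~\ref{los}, $r(x-p_i(a))\in\phi_\infty(M)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{reduction}

Take $Q$ from Lemma~\ref{simple} and let $A=Q^{(\omega)}$, a countable module. We first convert taggings of $A$ into split taggings of a free module, by a variant of the free covers used in \cite{SU} and in Section 3.1 of \cite{LU2}.

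Let $F$ be the free module with basis $(e_a:a\in A)$, and let $V\cong R^{(\omega)}$ be the free module with basis $(e_z:z\in F)$. Define surjections $\epsilon:F\to A$ and $\rho:V\to F$ by $\epsilon(e_a)=a$ and $\rho(e_z)=z$. Put $\pi=\epsilon\rho$ and $K=\ker\rho$. Since $F$ is free, $K$ is a direct summand of $V$.

For a submodule $B\subseteq A$, let $B^\sharp$ be the direct summand of $V$ spanned by $\{e_z:\epsilon(z)\in B\}$. Then $\rho[B^\sharp]=\epsilon^{-1}[B]$, and therefore
$$\pi[B^\sharp]=B\qquad\text{and}\qquad\ker\pi=K+0^\sharp.$$
For a tagging $\Abar$ of $A$, define
$$\Abar^\sharp=(V,K,0^\sharp,A_0^\sharp,A_1^\sharp,\dots)\qquad\text{and}\qquad\Phi(\Abar)=M(\Abar^\sharp).$$
The tagging $\Abar^\sharp$ is split, so $\Phi(\Abar)\equiv R^{(\omega)}$ by Theorem~\ref{coding}(2). Listing the infinite set $\Phi(\Abar)$ in the order of a fixed enumeration of $M^*$ makes $\Phi$ a Borel map into $\Mod(\Th(R^{(\omega)}))$. By Theorem~\ref{tagged} and Fact~\ref{graphs}, it suffices to show that $\Abar\cong\Bbar$ if and only if $\Phi(\Abar)\cong\Phi(\Bbar)$.

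Suppose an automorphism of $A$ carries $\Abar$ to $\Bbar$. By permuting bases, it induces an automorphism of $F$ and then one of $V$, compatibly with $\epsilon$ and $\rho$. The latter carries $\Abar^\sharp$ to $\Bbar^\sharp$. So $\Phi(\Abar)\cong\Phi(\Bbar)$ by Theorem~\ref{coding}(1).

Conversely, let $\alpha$ be an isomorphism from $M=\Phi(\Abar)$ to $N=\Phi(\Bbar)$. By Theorem~\ref{coding}(2) and Lemma~\ref{simple}, $L^M\cap V=L^V\subseteq\ker\pi$. Hence $\pi$ extends to a surjection $\pi_M:V+L^M\to A$ that vanishes on $L^M$. It satisfies
$$\ker\pi_M=(K+L^M)+(0^\sharp+L^M)\qquad\text{and}\qquad\pi_M[A_i^\sharp+L^M]=A_i.$$
Define $\pi_N$ in the same way. By Theorem~\ref{coding}(3), $\alpha$ maps the domain and kernel of $\pi_M$ onto those of $\pi_N$, and it maps $A_i^\sharp+L^M$ onto $B_i^\sharp+L^N$. Thus $\alpha$ induces an automorphism of $A$ carrying each $A_i$ onto $B_i$.

So $\Th(R^{(\omega)})$ is Borel complete. This theory equals $\Th(R^\omega)$ and contains $T_R$, which gives the remaining assertions. \qed

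\section{Proof of Theorem~\ref{tagged}}\label{last}

The method of this section is that of Laskowski and Ulrich \cite{LU1,LU2}: use amalgamation to cover by tags all simple submodules other than the coordinate ones, while keeping many automorphisms. We have only replaced their general Fra\"iss\'e theorem by a direct recursion and shortened the coding of graphs.

Write $E=Q^{(\omega)}=\bigoplus_{x\in\omega}Q_x$, and call the summands $Q_x$ \emph{axes}. Let $\Sim$ be the countable set of simple submodules of $E$ that are not axes. For $Y\subseteq\omega$ put $E_Y=\bigoplus_{x\in Y}Q_x$; in particular $E_n=\bigoplus_{x<n}Q_x$. Any function $p:Y\to\omega$ induces a homomorphism $\hat p:E_Y\to E$ that maps $Q_x$ onto $Q_{p(x)}$ by the identity of $Q$.

\begin{Lemma}\label{axes}
For every nonempty countable set $C$, there are a surjection $\kappa:\omega\to C$ and submodules $(U_S:S\in\Sim)$ of $E$ such that:
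\begin{enumerate}
\item a simple submodule of $E$ lies in some $U_S$ if and only if it is not an axis;
\item for each permutation $\tau$ of $C$, there is a permutation $\sigma$ of $\omega$ with $\kappa\sigma=\tau\kappa$ and $\hat\sigma[U_S]=U_S$ for all $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By recursion on $n\ge1$ we define $\kappa(n-1)$ and submodules $U_S^n\subseteq E_n$ so that:
\begin{itemize}
\item[(a)] $U^{n+1}_S\cap E_n=U^n_S$;
\item[(b)] $U^n_S=0$ unless $S\subseteq E_n$;
\item[(c)] a simple submodule of $E_n$ lies in some $U^n_S$ if and only if it is not an axis.
\end{itemize}
The unions $U_S=\bigcup_nU^n_S$ will then satisfy (1). Call a finite partial injection $p$ of $\omega$ \emph{good} if $\hat p[U_S\cap E_{\dom p}]=U_S\cap E_{\ran p}$ for all $S$. By (a), this is decided by the $U^n_S$ once $\dom p\cup\ran p\subseteq n$.

List the triples $(p,x,c)$, where $p$ is a finite partial injection, $x\in\omega\setminus\dom p$ and $c\in C$, so that each occurs infinitely often. Begin with $U^1_S=0$ and any $\kappa(0)$. Given the $U^n_S$, take the $n$th triple $(p,x,c)$. Keep it if $\dom p\cup\ran p\cup\{x\}\subseteq n$ and $p$ is good, and otherwise replace it by $(\emptyset,0,c)$. Put
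$$\kappa(n)=c,\qquad q=p\cup\{(x,n)\},\qquad D=E_{\ran q},\qquad W_S=\hat q[U^n_S\cap E_{\dom q}].$$
Call a simple submodule of $E_{n+1}$ \emph{new} if it lies in neither $E_n$ nor $D$. No axis is new. Let $U^{n+1}_S=S$ if $S$ is new, and $U^{n+1}_S=U^n_S+W_S$ otherwise. We claim that
$$U^{n+1}_S\cap E_n=U^n_S\qquad\text{and}\qquad U^{n+1}_S\cap D=W_S.$$
If $S$ is new, all four modules are $0$, by simplicity and (b). Otherwise, since $E_n\cap D=E_{\ran p}$, the goodness of $p$ says that $W_S\cap E_n=U^n_S\cap D$. Both equations then follow from the modular law.

Thus (a) holds and $q$ is good, while (b) is clear. Condition (c) holds for simple submodules of $E_n$ by the first equation. It holds for those of $D$ by the second, as $\hat q:E_{\dom q}\to D$ is an isomorphism matching axes with axes. It holds for the new ones by construction. This completes the recursion.

Every good $p$ now extends, for any $x\notin\dom p$ and $c\in C$, to a good $q$ with $\kappa(q(x))=c$. In particular, $\kappa$ is onto. The empty map is good, and inverses of good maps are good. So a back-and-forth through the good maps $p$ that satisfy $\kappa p=\tau\kappa$ on $\dom p$ proves (2).
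\end{proof}

\begin{proof}[Proof of Theorem~\ref{tagged}]
Apply Lemma~\ref{axes} with $C=\omega\times\omega$, and write $\kappa=(\kappa_0,\kappa_1)$. For a graph $\Gamma\subseteq\omega\times\omega$, let $\Abar^\Gamma$ list, in a fixed order, the following submodules of $E\oplus E\cong Q^{(\omega)}$:
$$E\oplus0,\quad 0\oplus E,\quad U_S\oplus0\ \ (S\in\Sim),\quad\{(e,\hat\kappa_j(e)):e\in E\}\ \ (j=0,1),\quad E_{\kappa^{-1}[\Gamma]}\oplus0.$$
Only the last tag depends on $\Gamma$, and it does so in a Borel way.

If $\tau:\Gamma\to\Gamma'$ is an isomorphism, take $\sigma$ from Lemma~\ref{axes}(2) for the permutation $\tau\times\tau$. Then $\hat\sigma\oplus\hat\tau$ carries $\Abar^\Gamma$ to $\Abar^{\Gamma'}$.

Conversely, an automorphism carrying $\Abar^\Gamma$ to $\Abar^{\Gamma'}$ has the form $\alpha\oplus\beta$, where $\alpha$ preserves every $U_S$ and $\beta\hat\kappa_j=\hat\kappa_j\alpha$ for $j=0,1$. By Lemma~\ref{axes}(1), there is a permutation $\sigma$ of $\omega$ with $\alpha[Q_x]=Q_{\sigma(x)}$. Hence $\beta[Q_{\kappa_j(x)}]=Q_{\kappa_j(\sigma(x))}$ for all $x$ and $j$. Since $\kappa_0$ is onto, $\beta$ also permutes the axes, say by $\tau$, and we have $\kappa\sigma=(\tau\times\tau)\kappa$. By the last tag, $\kappa(x)\in\Gamma$ if and only if $\kappa(\sigma(x))\in\Gamma'$. As $\kappa$ is onto, $\tau$ is an isomorphism from $\Gamma$ to $\Gamma'$.
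\end{proof}

\end{document}
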